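\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cl}{\overline}
\newcommand{\capacity}{\mathrm{cap}}
\newcommand{\ain}{\alpha_{\mathrm{in}}}
\newcommand{\ass}{\alpha_{\mathrm{ss}}}
\newcommand{\agh}{\alpha_{\mathrm{gh}}}
\newcommand{\hin}{a_{\mathrm{in}}}
\newcommand{\hbd}{a_{\mathrm{bd}}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Weighted Poisson equations without strong barriers]
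{Global H\"older solvability of weighted Poisson equations without strong barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hara's theorem on global H\"older solvability of
weighted $p$-Poisson equations under a capacity density condition. The datum
is a signed measure with interior Morrey growth and bounded support depth.
No strong barrier is constructed. Instead, one comparison lemma shows that the
differences between the suprema of a solution over consecutive boundary layers
decay geometrically. The same lemma gives boundedness and the interior estimate.
The only regularity results we quote concern the homogeneous equation.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$, a $p$-admissible weight $w$ on $\R^n$, $n\ge2$, and an open set
$\Omega\subset\R^n$ with $\partial\Omega\ne\varnothing$.
This note concerns the problem
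\begin{equation}\label{eqn:DE}
\begin{cases}
-\Delta_{p,w}u:=-\divergence(w|\nabla u|^{p-2}\nabla u)=\nu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for a signed, locally finite Radon measure $\nu$.
We write $\delta(x)=\dist(x,\partial\Omega)$.

Hara \cite[Theorem 3.4]{Hara} proved that \eqref{eqn:DE} has a bounded, globally
H\"older continuous solution if $\Omega$ satisfies a capacity density condition,
$\delta$ is bounded on $\spt\nu$, and $|\nu|$ has Morrey growth on balls well inside
$\Omega$. Such a measure may have infinite mass near $\partial\Omega$, and the
solution may have infinite energy, so the usual boundary estimates do not apply.
The proof follows Ancona's method of strong barriers \cite{Ancona}, as do the earlier
results for weighted equations with locally bounded data \cite{HaraBarrier} and for
unweighted equations with measure data \cite{HaraHolder}. One solves auxiliary
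Poisson problems in boundary balls of all scales and glues the solutions into a
global supersolution, first within each scale and then across scales.
The linear parabolic analogue \cite{HaraParabolic} also rests on a strong barrier.

We prove the same theorem by estimating the solution itself.
Let $u$ be the zero-boundary solution on an open set $D\Subset\Omega$, and let $m_k$
be the supremum of $u_+$ over a boundary layer of width comparable to $\theta^k$.
Comparison with one $(p,w)$-harmonic function in a boundary ball gives
\begin{equation}\label{eqn:idea}
m_{k+1}-m_{k+2}\le C\theta^{a}(m_k-m_{k+2})+C_\theta\theta^{k\beta},
\end{equation}
with $a,\beta>0$. The measure in the innermost layer plays no role, because
$u\le m_{k+2}$ there by definition. For small $\theta$, \eqref{eqn:idea} is a
contraction for the differences $m_k-m_{k+1}$, and summing them gives the boundary
decay. This replaces the whole barrier construction.

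The comparison is made through Lemma \ref{lem:comparison}, which also gives
boundedness and the interior estimate. We therefore do not need the weak Harnack
inequality or the boundary estimate for measure data that underlie \cite{Hara}.
Apart from basic facts on Sobolev spaces and the Dirichlet problem, we quote only two
textbook oscillation estimates for $(p,w)$-harmonic functions.

Several ingredients are borrowed. Working with three consecutive scales, so that only
the measure away from the innermost layer matters, comes from \cite{HaraHolder,Hara}.
Our final exhaustion and two-point arguments also follow those papers.
Lemma \ref{lem:comparison} combines the level-set iteration of De Giorgi and
Stampacchia \cite{Stampacchia} with a concave change of variable that makes a solution
a strict supersolution, a device familiar from uniqueness proofs such as
\cite{Jensen}. Deriving interior estimates by harmonic replacement is classical.
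For unweighted equations, the link between Morrey growth and interior H\"older
continuity is found in \cite{RZ}.

Section 2 records the quoted results and proves a trace inequality.
Section 3 proves the solvability theorem (Theorem \ref{thm:main}) and the resulting
characterization of nonnegative data (Corollary \ref{cor:criterion}).
We do not revisit the other results of \cite{Hara}, such as the necessity of capacity
density, the Hardy inequalities, and the nonlocal applications.

\section{Preliminaries and basic estimates}

\subsection{Weights, Sobolev functions, and capacity}
We put $dw=w\,dx$ and $tB=B(x,tR)$ for $B=B(x,R)$.
That $w$ is $p$-admissible means that $w$ is locally integrable and positive almost
everywhere, and that
\[
w(2B)\le C_Dw(B),\qquad
\fint_B\Bigl|\varphi-\fint_B\varphi\,dw\Bigr|\,dw
\le C_PR\Bigl(\fint_{\kappa B}|\nabla\varphi|^p\,dw\Bigr)^{1/p}
\]
for all balls $B$ of radius $R$ and all smooth $\varphi$, with $\kappa\ge1$.
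We call $n,p,C_D,C_P,\kappa$ the structural constants.

The spaces $H^{1,p}$, $H^{1,p}_0$ and $H^{1,p}_{\loc}$ are those of \cite{HKM}.
We use quasicontinuous representatives, extend elements of $H^{1,p}_0(G;w)$ by zero,
and take suprema and oscillations in the essential sense.
The following facts are in \cite[Chapters 1, 4 and 20]{HKM}.
\begin{itemize}
\item $\|\varphi\|_{L^p(w)}\le CR\|\nabla\varphi\|_{L^p(w)}$ for
$\varphi\in H^{1,p}_0(B(x,R);w)$.
\item An inequality between Sobolev functions that holds a.e.\ in an open set holds
quasi-everywhere (q.e.) there. A norm-convergent sequence has a subsequence
converging q.e.
\item A function in $H^{1,p}(\R^n;w)$ lies in $H^{1,p}_0(G;w)$ exactly when it
vanishes q.e.\ outside $G$. If $\varphi\in H^{1,p}(G;w)$ and
$0\le\varphi\le\psi\in H^{1,p}_0(G;w)$, then $\varphi\in H^{1,p}_0(G;w)$.
\end{itemize}

A function $u\in H^{1,p}_{\loc}(G;w)$ solves $-\Delta_{p,w}u=\nu$ in $G$ if
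\begin{equation}\label{eqn:weak}
\int_G|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dw=\int_G\varphi\,d\nu
\qquad(\varphi\in C_c^\infty(G)).
\end{equation}
When $\nu=0$ we call $u$ \emph{harmonic}. For $X,Y\in\R^n$ let
$V(X,Y)=(|X|^{p-2}X-|Y|^{p-2}Y)\cdot(X-Y)$, which is positive unless $X=Y$.
For each $\sigma>0$,
\begin{equation}\label{eqn:monotone}
|X-Y|^p\le\sigma|Y|^p+C(p,\sigma)V(X,Y).
\end{equation}
This follows by homogeneity, since $V$ has a positive minimum on the compact set
$\{|X-Y|=1,\ \sigma|Y|^p\le1\}$.

For compact $K\subset G$, let $\capacity_{p,w}(K,G)$ be the infimum of
$\int|\nabla\varphi|^p\,dw$ over $\varphi\in C_c^\infty(G)$ with $\varphi\ge1$ on $K$.
The capacity density condition asks for a constant $\gamma>0$ with
\begin{equation}\label{eqn:cdc}
\Theta_\Omega(\xi,R):=
\frac{\capacity_{p,w}(\cl{B(\xi,R)}\setminus\Omega,B(\xi,2R))}
{\capacity_{p,w}(\cl{B(\xi,R)},B(\xi,2R))}\ge\gamma
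\qquad(\xi\in\partial\Omega,\ R>0).
\end{equation}

\subsection{Estimates for the homogeneous equation}
Let $G$ be bounded and open. The \emph{harmonic replacement} of $f\in H^{1,p}(G;w)$ is
the unique harmonic $h$ with $h-f\in H^{1,p}_0(G;w)$. It satisfies
$\inf_Gf\le h\le\sup_Gf$ \cite[Chapter 3]{HKM}.

For $B=B(\xi,R)$ with $\xi\in\partial\Omega$, put
$f_B(x)=\min\{(4|x-\xi|/R-1)_+,1\}$. Let $\omega_B$ be the harmonic replacement of
$f_B$ in $\Omega\cap\frac12B$, extended by $f_B$ to the rest of $\R^n$.
Thus $0\le\omega_B\le1$, and $\omega_B=1$ outside $\frac12B$.

\begin{lemma}\label{lem:homogeneous}
Assume \eqref{eqn:cdc}. There are $C_0\ge1$ and $\hin,\hbd\in(0,1]$, depending only on
the structural constants and $\gamma$, such that for $0<\theta\le1/8$
\begin{alignat}{2}
\osc_{\theta B}h&\le C_0\theta^{\hin}\osc_Bh
&\qquad&\text{if $h$ is harmonic in a ball $B$,}\label{eqn:hom-in}\\
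\sup_{\theta B}\omega_B&\le C_0\theta^{\hbd}
&&\text{if $B$ is centered on $\partial\Omega$.}\label{eqn:hom-bd}
\end{alignat}
The exponent $\hin$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
The first estimate is \cite[Theorem 6.6]{HKM}. The second is a case of Maz'ya's
estimate \cite[Theorem 6.18]{HKM}: if $h$ is the harmonic replacement in $G$ of a
Lipschitz function $f$, $\xi\in\partial G$ and $0<r\le\rho$, then
\[
\osc_{G\cap B(\xi,r)}h\le\osc_{\partial G\cap\cl{B(\xi,2\rho)}}f
+\exp\Bigl(-c\int_r^\rho\Theta_G(\xi,t)^{1/(p-1)}\frac{dt}t\Bigr)\osc_{\partial G}f,
\]
with a structural constant $c>0$. Moreover, $h$ tends to $f(\xi)$ at $\xi$ if the
integral diverges as $r\to0$ \cite[Theorem 6.27]{HKM}. Take $G=\Omega\cap\frac12B$,
$f=f_B$, $r=\theta R$ and $\rho=R/8$, and note that
$\Theta_G\ge\Theta_\Omega\ge\gamma$.
\end{proof}

\subsection{A trace estimate for measure data}
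Let $0\le\lambda<p$, $\beta=(p-\lambda)/(p-1)$ and $M>0$.
Until Section \ref{sec:criterion} we assume the interior growth condition
\begin{equation}\label{eqn:morrey}
|\nu|(B(x,r))\le Mr^{-\lambda}w(B(x,r))\qquad(x\in\Omega,\ 0<r<\delta(x)/2).
\end{equation}

We use three normalizations, none of which affects $\gamma$ or the structural
constants. Multiplying $w$ and $\nu$ by the same constant changes neither the equation
nor $M$. Passing to $u(R\,\cdot)$, $w(R\,\cdot)$ and $R^{p-n}\nu(R\,\cdot)$ replaces
$M$ by $MR^{(p-1)\beta}$. Dividing $u$ by $T>0$ replaces $M$ by $M/T^{p-1}$.

The next lemma is a weighted form of Adams' trace inequality \cite{Adams}; see
\cite{BK} for general results of this kind. We include the usual telescoping proof,
which appears with $q=p$ in \cite[Lemma 2.1]{Hara}.

\begin{lemma}\label{lem:trace}
Let $B_0$ be a ball of radius $1$ with $w(B_0)=1$, let $0<\tau\le1$, and let
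$G\subset\Omega\cap B_0\cap\{\delta>\tau\}$ be open. Put $\mu=M^{-1}\mathbf1_G|\nu|$.
There are $q>p$ and $C_1$, depending only on the structural constants, $\lambda$ and
$\tau$, such that $\mu(G)\le C_1$ and
\begin{equation}\label{eqn:trace}
\|\varphi\|_{L^q(\mu)}\le C_1\|\nabla\varphi\|_{L^p(w)}
\qquad(\varphi\in H^{1,p}_0(B_0;w)).
\end{equation}
\end{lemma}

\begin{proof}
For $f\ge0$ and $0<r\le\tau/4$, let $A_rf(x)=\fint_{B(x,r)}f\,dw$.
By doubling, $w(B(x,r))\ge cr^Q$ for $x\in B_0$, where $Q=\log_2C_D$.
If $x\in G\cap B(y,r)$, then
$\mu(B(y,r))\le\mu(B(x,2r))\le C_Dr^{-\lambda}w(B(x,r))$.
These two bounds and Fubini's theorem give
\[
\|A_rf\|_{L^\infty(\mu)}\le Cr^{-Q}\|f\|_{L^1(w)},\qquad
\|A_rf\|_{L^1(\mu)}\le Cr^{-\lambda}\|f\|_{L^1(w)}.
\]
Taking $f=\mathbf1_{2B_0}$ and $r=\tau/4$ bounds $\mu(G)$. Since $\lambda<p$, we can
fix $q>p$ with $s:=\lambda/q+Q(1/p-1/q)<1$. Then
$\|(A_rf)^{1/p}\|_{L^q(\mu)}\le Cr^{-s}\|f\|_{L^1(w)}^{1/p}$.

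Let $\varphi\in C_c^\infty(B_0)$ and $r_i=2^{-i}\tau/(4\kappa)$. Telescoping the
averages of $\varphi$ and using the Poincar\'e inequality, we get
\[
|\varphi|\le(A_{r_0}|\varphi|^p)^{1/p}
+C\sum_{i\ge0}r_i\,(A_{\kappa r_i}|\nabla\varphi|^p)^{1/p}.
\]
As $\sum_ir_i^{1-s}<\infty$, taking $L^q(\mu)$ norms proves \eqref{eqn:trace} for
smooth $\varphi$. In particular, $\mu$ vanishes on compact sets of capacity zero, and
hence on all sets of capacity zero. The general case follows from q.e.\ convergence
and Fatou's lemma.
\end{proof}

After normalization, the lemma applies to any open $G\Subset\Omega$. So $\nu$ acts
continuously on $H^{1,p}_0(G;w)$, and for a solution $u\in H^{1,p}(G;w)$ the identity
\eqref{eqn:weak} holds for all $\varphi\in H^{1,p}_0(G;w)$.

\section{The weighted Poisson equation}

\subsection{Boundary decay and solvability}
Assume \eqref{eqn:cdc}, and fix any exponents
\begin{equation}\label{eqn:exponents}
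\ass,\ain\in(0,\beta]\quad\text{with}\quad\ass<\hbd,\quad\ain<\hin.
\end{equation}
Let $d=\sup_{\spt\nu}\delta$ be the depth of the support. Our first goal is the bound
\begin{equation}\label{eqn:main-bound}
|u(x)|\le CM^{1/(p-1)}d^{\beta-\ass}\min\{\delta(x),d\}^{\ass}.
\end{equation}
Unless stated otherwise, $C$ depends only on the structural constants, $\lambda$,
$\gamma$ and the exponents \eqref{eqn:exponents}.

\begin{proposition}\label{prop:decay}
Assume \eqref{eqn:cdc}, \eqref{eqn:morrey} and $0<d<\infty$. Let $D\Subset\Omega$ be
open, and let $u\in H^{1,p}_0(D;w)$ solve $-\Delta_{p,w}u=\nu$ in $D$.
Then \eqref{eqn:main-bound} holds a.e., with $C$ independent of $D$.
\end{proposition}

The proof rests on the following comparison with harmonic functions.

\begin{lemma}\label{lem:comparison}
Assume \eqref{eqn:morrey}. Let $\tau,\eta\in(0,1]$, and let
$G\subset\Omega\cap B(x_0,R)\cap\{\delta>\tau R\}$ be open.
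Suppose that $u,h\in H^{1,p}(G;w)$, that $-\Delta_{p,w}u=\nu$ in $G$, that $h$ is
harmonic with $0\le h\le N$, and that $(u-h)_+\in H^{1,p}_0(G;w)$. Then
\[
u\le h+\eta N+CM^{1/(p-1)}R^\beta\quad\text{a.e.\ in }G,
\]
where $C$ depends only on the structural constants, $\lambda$, $\tau$ and $\eta$.
\end{lemma}

\begin{proof}
Normalize so that $R=1$ and $w(B(x_0,1))=1$. Then divide $u$ and $h$ by
$\eta N/2+(M/\epsilon)^{1/(p-1)}$, where $\epsilon>0$ will be chosen below.
We may thus assume $M=\epsilon$ and $0\le h\le L:=2/\eta$, and it suffices to prove
$u\le h+2$. The constants in this proof do not depend on $\epsilon$.

Set
\[
g=1+L^2\log(1+h/L^2).
\]
Since $t-t^2\le\log(1+t)\le t$ for $t\ge0$, we have $h\le g\le h+1$.
For bounded $\varphi\in H^{1,p}_0(G;w)$, testing the equation for $h$ with
$(1+h/L^2)^{1-p}\varphi$ gives
\begin{equation}\label{eqn:strict}
\int_G|\nabla g|^{p-2}\nabla g\cdot\nabla\varphi\,dw
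=\frac{p-1}{L^2}\int_G|\nabla g|^p\varphi\,dw.
\end{equation}

Let $v=u-g$, so that $v_+\in H^{1,p}_0(G;w)$, and let $y(k)=\mu(\{v>k\})$ with $\mu$
as in Lemma \ref{lem:trace}. For $k\ge0$ and $0<t\le1$, take
$\varphi=\min\{(v-k)_+/t,1\}$ and subtract \eqref{eqn:strict} from \eqref{eqn:weak}:
\begin{equation}\label{eqn:level}
\frac1t\int_{\{k<v<k+t\}}V(\nabla u,\nabla g)\,dw
+\frac{p-1}{L^2}\int_G|\nabla g|^p\varphi\,dw
=\int_G\varphi\,d\nu\le\epsilon\,y(k).
\end{equation}
On $E=\{k+t/2<v<k+t\}$ we have $\varphi\ge1/2$. Hence \eqref{eqn:monotone} with
$\sigma=1$ and \eqref{eqn:level} give $\int_E|\nabla v|^p\,dw\le C\epsilon\,y(k)$.
Applying \eqref{eqn:trace} to $\min\{(v-k-t/2)_+,t/2\}$, we obtain
\[
(t/2)^q\,y(k+t)\le C(\epsilon\,y(k))^{q/p}.
\]

The numbers $y_i=y(1-2^{-i})$ therefore satisfy $y_0\le C_1$ and
$y_{i+1}\le C_22^{iq}(\epsilon y_i)^{q/p}$. Put $b=2^{pq/(q-p)}$ and choose $\epsilon$
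so that $C_2(\epsilon C_1)^{q/p}\le C_1/b$. By induction $y_i\le C_1b^{-i}$, so
$y(1)=0$. Now \eqref{eqn:level} with $k=t=1$ shows that $\nabla\varphi=0$, and thus
$\varphi=0$. This means $v\le1$, and so $u\le h+2$.
\end{proof}

We also use an elementary fact, which follows by induction. If $0<\theta<1$,
$0<\alpha\le\beta$, and $e_k$ and $A$ are nonnegative, then
\begin{equation}\label{eqn:recursion}
e_{k+1}\le\tfrac12\theta^\alpha e_k+A\theta^{k\beta}\quad(k\ge0)
\quad\Longrightarrow\quad
e_k\le(e_0+2A\theta^{-\alpha})\theta^{k\alpha}\quad(k\ge0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Normalize so that $M=d=1$. Since $-u$ solves the equation with datum $-\nu$, it is
enough to bound $u_+$. Lemma \ref{lem:comparison} with $G=D$ and $h=0$ shows that
$u_+$ is bounded, by a constant that may depend on $D$.
Fix $0<\theta\le1/8$ with $(C_0+1)\theta^{\hbd}\le\frac14\theta^{\ass}$.
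For $k\ge0$ set
\[
r_k=2\theta^{k-1},\qquad m_k=\sup_{\{\delta<r_k\}}u_+,\qquad e_k=m_k-m_{k+1}\ge0.
\]
Because $D\Subset\Omega$, we have $m_k=0$ for large $k$.
The function $(u-m_1)_+$ vanishes q.e.\ on $\{\delta<2\}\supset\spt\nu$, so testing
with it gives $u\le m_1$ a.e. In particular, $e_0=0$.

Fix $k\ge0$ and $\xi\in\partial\Omega$, and put
\[
B=B(\xi,r_k),\qquad G=D\cap\tfrac12B\cap\{\delta>r_{k+2}/2\},\qquad N=m_k-m_{k+2}.
\]
Then $u-m_{k+2}\le N\omega_B$ q.e.\ in $B\setminus G$. Indeed, on
$B\setminus\frac12B$ we have $u\le m_k$ and $\omega_B=1$, and on
$\frac12B\setminus G$ we have $u\le m_{k+2}$. Hence
$(u-m_{k+2}-N\omega_B)_+\in H^{1,p}_0(G;w)$.
Apply Lemma \ref{lem:comparison} to $u-m_{k+2}$ and $h=N\omega_B$, with $R=r_k$,
$\tau=\theta^2/2$ and $\eta=\theta^{\hbd}$. It gives
\[
u-m_{k+2}\le N\omega_B+\theta^{\hbd}N+Cr_k^\beta
\]
a.e.\ in $G$, and therefore a.e.\ in $B$.

Countably many of the balls $\theta B$ cover $\{\delta<r_{k+1}\}$, and
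$N=e_k+e_{k+1}$. By \eqref{eqn:hom-bd} and the choice of $\theta$,
\[
e_{k+1}\le\tfrac14\theta^{\ass}(e_k+e_{k+1})+C\theta^{k\beta}.
\]
Absorbing $e_{k+1}$ and using \eqref{eqn:recursion}, we find $e_k\le C\theta^{k\ass}$.
Consequently $m_k=\sum_{i\ge k}e_i\le C\theta^{k\ass}$. Together with $u\le m_1$, this
gives $u\le C\min\{\delta,1\}^{\ass}$.
\end{proof}

The interior estimate follows from the same lemma.

\begin{lemma}\label{lem:interior}
Assume \eqref{eqn:morrey}. Let $x\in\Omega$ and $0<r\le R\le\delta(x)/2$.
Every bounded solution $u\in H^{1,p}(B(x,R);w)$ of $-\Delta_{p,w}u=\nu$ satisfies
\begin{equation}\label{eqn:interior}
\osc_{B(x,r)}u\le C\Bigl(\frac rR\Bigr)^{\ain}
\Bigl(\osc_{B(x,R)}u+M^{1/(p-1)}R^\beta\Bigr).
\end{equation}
In particular, bounded solutions have continuous representatives.
\end{lemma}

\begin{proof}
Fix $0<\theta\le1/8$ with $(C_0+2)\theta^{\hin}\le\frac12\theta^{\ain}$.
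Let $h$ be the harmonic replacement of $u$ in $B=B(x,\theta^kR)$.
Apply Lemma \ref{lem:comparison} in $B$, with $\tau=1$ and $\eta=\theta^{\hin}$, to
the pairs $(u-\inf_Bu,\,h-\inf_Bu)$ and $(\sup_Bu-u,\,\sup_Bu-h)$. The second pair has
datum $-\nu$. We get
\[
|u-h|\le\theta^{\hin}\osc_Bu+CM^{1/(p-1)}(\theta^kR)^\beta\quad\text{in }B.
\]
With \eqref{eqn:hom-in}, this yields
\[
\osc_{\theta B}u\le\tfrac12\theta^{\ain}\osc_Bu+CM^{1/(p-1)}R^\beta\theta^{k\beta}.
\]
Now use \eqref{eqn:recursion} with $e_k=\osc_{B(x,\theta^kR)}u$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{Hara}}]\label{thm:main}
Let $\Omega$ satisfy \eqref{eqn:cdc}. Let $\nu$ be a signed, locally finite Radon
measure on $\Omega$ that satisfies \eqref{eqn:morrey} with $0\le\lambda<p$ and has
$d=\sup_{\spt\nu}\delta<\infty$. Then \eqref{eqn:DE} has a bounded solution
$u\in H^{1,p}_{\loc}(\Omega;w)\cap C(\cl\Omega)$ that obeys \eqref{eqn:main-bound} and
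\begin{equation}\label{eqn:holder}
|u(x)-u(z)|\le CM^{1/(p-1)}d^{\beta-\agh}|x-z|^{\agh}\qquad(x,z\in\cl\Omega),
\end{equation}
where $\agh=\min\{\ain,\ass\}$. When $\nu\ge0$, this $u$ is the smallest nonnegative
solution of $-\Delta_{p,w}u=\nu$ in $\Omega$.
\end{theorem}

\begin{proof}
The case $\nu=0$ is trivial, so normalize to $M=d=1$.
Let $D_j=\{x\in\Omega:|x|<j,\ \delta(x)>1/j\}$. By Lemma \ref{lem:trace}, the
functional $\frac1p\int|\nabla v|^p\,dw-\int v\,d\nu$ has a minimizer $u_j$ in
$H^{1,p}_0(D_j;w)$, and $-\Delta_{p,w}u_j=\nu$ in $D_j$.
By Proposition \ref{prop:decay}, Lemma \ref{lem:interior} and the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly in $\Omega$ to a continuous function
$u$ satisfying \eqref{eqn:main-bound}. Thus $u$ is bounded and extends continuously by
zero to $\partial\Omega$.

Let $0\le\zeta\in C_c^\infty(\Omega)$, and let $i,j$ be large indices of this
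subsequence. Testing with $\zeta^pu_j$ gives
\[
\int\zeta^p|\nabla u_j|^p\,dw
\le C\int|u_j|^p|\nabla\zeta|^p\,dw+C\int\zeta^p|u_j|\,d|\nu|,
\]
so $(\nabla u_j)$ is bounded in $L^p_{\loc}(\Omega;w)$. Testing the difference of two
equations with $\zeta(u_i-u_j)$ then gives
\[
\int\zeta V(\nabla u_i,\nabla u_j)\,dw
\le\int|u_i-u_j|\bigl(|\nabla u_i|^{p-1}+|\nabla u_j|^{p-1}\bigr)|\nabla\zeta|\,dw
\longrightarrow0.
\]
Since $\sigma$ in \eqref{eqn:monotone} is arbitrary, $(\nabla u_j)$ is Cauchy in
$L^p_{\loc}(\Omega;w)$. Hence $u\in H^{1,p}_{\loc}(\Omega;w)$, and \eqref{eqn:weak}
passes to the limit.

To prove \eqref{eqn:holder}, put $\rho=\min\{\delta,1\}$. This function is
$1$-Lipschitz, and $|u|\le C\rho^{\ass}\le C\rho^{\agh}$. Let $x,z\in\Omega$ and
$R=\rho(x)/2$. If $|x-z|\ge R$, then $\rho(x),\rho(z)\le3|x-z|$, and
\eqref{eqn:holder} follows. If $|x-z|<R$, we use that $\rho\le3R$ on $B(x,R)$.
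Letting $r\downarrow|x-z|$ in \eqref{eqn:interior} gives
\[
|u(x)-u(z)|\le C\Bigl(\frac{|x-z|}R\Bigr)^{\agh}(R^{\agh}+R^\beta)
\le C|x-z|^{\agh}.
\]
The estimate extends to $\cl\Omega$ by continuity.

Finally, let $\nu\ge0$. Testing with $\min\{u_j,0\}$ shows $u_j\ge0$.
If $v\ge0$ solves the equation in $\Omega$, then $0\le(u_j-v)_+\le u_j$, so
$(u_j-v)_+\in H^{1,p}_0(D_j;w)$. Testing both equations with this function gives
$\int_{\{u_j>v\}}V(\nabla u_j,\nabla v)\,dw=0$, and hence $u_j\le v$.
In the limit, $0\le u\le v$.
\end{proof}

\begin{remark}
With $\ass=\frac12\min\{\hbd,\beta\}$ and $\ain=\frac12\min\{\hin,\beta\}$, all
constants depend only on the structural constants, $\lambda$ and $\gamma$, as in
\cite{Hara}. There is no loss in the exponents either. The number $\hbd$ may be any
exponent for which \eqref{eqn:hom-bd} holds, and $\ain$ enters the proof of
Theorem \ref{thm:main} only through \eqref{eqn:interior}. The endpoint $\ass=\beta$ is
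allowed whenever $\beta<\hbd$. It can fail when $\beta=\hbd$, by
\cite[Remark 3.3]{Hara}.
\end{remark}

\subsection{A criterion for nonnegative measures}\label{sec:criterion}
For completeness we deduce the characterization in \cite[Corollary 3.8]{Hara}.
The necessity and uniqueness arguments are the standard ones; compare \cite{RZ} and
\cite[Theorem 3.5 and Lemma 3.7]{Hara}.

\begin{corollary}\label{cor:criterion}
Let $\Omega$ satisfy \eqref{eqn:cdc}, and let $\nu\ge0$ be locally finite with
$\sup_{\spt\nu}\delta<\infty$. Then \eqref{eqn:DE} has a bounded solution in
$H^{1,p}_{\loc}(\Omega;w)\cap C^\alpha(\cl\Omega)$ for some $\alpha\in(0,1]$ exactly
when \eqref{eqn:morrey} holds for some $\lambda\in[0,p)$ and some $M$.
If $\Omega$ is bounded or $p=2$, there is at most one bounded solution in
$H^{1,p}_{\loc}(\Omega;w)\cap C(\cl\Omega)$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. Conversely, let $u$ be a solution with
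$|u(x)-u(z)|\le\Lambda|x-z|^\alpha$, where $\Lambda>0$. Both sides of \eqref{eqn:weak}
are positive functionals of $\varphi$, so uniform approximation extends the identity to
continuous Sobolev functions with compact support.
Let $B=B(x,r)$ with $x\in\Omega$ and $r<\delta(x)/2$, and put
$K=\Lambda(4r)^\alpha\ge\osc_{2B}u$. Take $0\le\zeta\in C_c^\infty(2B)$ with $\zeta=1$
on $B$ and $|\nabla\zeta|\le2/r$. The test function $\zeta^p(K+\sup_{2B}u-u)$ and
Young's inequality give
\[
K\nu(B)\le\int\bigl(2pK\zeta^{p-1}|\nabla u|^{p-1}|\nabla\zeta|
-\zeta^p|\nabla u|^p\bigr)\,dw\le CK^pr^{-p}w(B).
\]
This is \eqref{eqn:morrey} with $\lambda=p-(p-1)\alpha$.

For uniqueness, let $v$ be the difference of two solutions and let $\epsilon>0$.
If $\Omega$ is bounded, $(v-\epsilon)_+$ has compact support in $\Omega$, and testing
both equations with it gives $v\le\epsilon$. If $p=2$, then $v$ is harmonic.
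For $B=B(\xi,R)$ with $\xi\in\partial\Omega$, testing with
$(v-\epsilon-\|v\|_\infty\omega_B)_+$ gives $v\le\epsilon+\|v\|_\infty\omega_B$.
Letting $R\to\infty$ and using \eqref{eqn:hom-bd}, we again get $v\le\epsilon$.
By symmetry, $v=0$ in both cases.
\end{proof}

\end{document}
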